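\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}

\title[weighted Hilbert inequality]{On the failure of the constant $\pi$ in the Montgomery-Vaughan weighted Hilbert inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodgers recently showed that the weighted Hilbert inequality of Montgomery and Vaughan is false with the constant $\pi$. We give a shorter and more elementary proof, based on the fact that a commutator of finite matrices has trace zero. The same argument shows that the optimal constant exceeds $3.1419$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

Let $N\geq 2$, let $\lambda_1,\dots,\lambda_N$ be distinct real numbers, and write $\delta_n=\min_{m\neq n}|\lambda_m-\lambda_n|$. The weighted Hilbert inequality is the bound
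\begin{equation}
\label{eq:Hilbert}
\Big|\sum_{\substack{1\leq m,n\leq N\\ m\neq n}}\frac{w_m\overline{w_n}}{\lambda_m-\lambda_n}\Big|\leq C\sum_{1\leq n\leq N}\frac{|w_n|^2}{\delta_n},
\qquad w_1,\dots,w_N\in\mathbb{C}.
\end{equation}
Call $C$ \emph{admissible} if \eqref{eq:Hilbert} is true for every choice of $N$, $\lambda$ and $w$. Montgomery and Vaughan \cite{MoVa74} showed that $3\pi/2$ is admissible, and Preissmann \cite{Pr} lowered this to about $4.1325$. More of the history is given in \cite{Ya}.

For equally spaced points the sharp constant is $\pi$, by a theorem of Schur \cite{Sch}, and Montgomery and Vaughan asked whether $\pi$ is admissible. Rodgers \cite{Ro} has shown that it is not. He places one isolated point beside a long arithmetic progression and passes to a singular integral operator on $L^2[0,\infty)\oplus\mathbb{C}$. Two integral evaluations then produce an eigenfunction, and with it the bound $C\geq\alpha_0\approx\pi+1.68\times 10^{-8}$.

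In this note we prove his theorem again, with a somewhat better bound.

\begin{theorem}
\label{thm:main}
Every admissible constant satisfies $C>\pi$. In fact $C>3.1419$.
\end{theorem}

The proof occupies the next section and is self-contained. We keep Rodgers' idea of an isolated point, but work with finite matrices indexed by integers. A trace identity reduces the effect of that point to the diagonal entries of an inverse matrix, and these are bounded below by the Cauchy--Schwarz inequality. No singular integral appears, and no eigenvector has to be found. The trace identity is a form of one due to Preissmann and L\'ev\^eque \cite{PrLe}; see Remark \ref{rem:sources}.

\subsection*{Use of large language models}
The argument and the text of this note were produced by a large language model. The proof does not rely on machine computation.

\section{A matrix proof that \texorpdfstring{$C>\pi$}{C > pi} and some remarks}
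\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We will show that any admissible $C>\pi$ satisfies
\begin{equation}
\label{eq:goal}
\log\frac{C+\pi}{C-\pi}\leq \pi C.
\end{equation}
This is enough, because a number larger than an admissible constant is again admissible, while \eqref{eq:goal} is false for $C$ just above $\pi$, and in particular for $C=3.1419$.\footnote{Here $0<C-\pi<3.1\times10^{-4}$, so the left side of \eqref{eq:goal} exceeds $\log 20000>9.9$, and the right side is less than $9.88$.}

Fix an admissible $C>\pi$. For integers $m,n$ put
\[
a_{mn}=\frac{1}{2\pi}\int_0^{2\pi}(C-\pi+\theta)\,e^{i(n-m)\theta}\,d\theta
=\begin{cases} C & m=n,\\ i/(m-n) & m\neq n.\end{cases}
\]
On finitely supported sequences $x=(x_n)_{n\in\mathbb{Z}}$ the Hermitian form
\begin{equation}
\label{eq:Q}
Q(x)=\sum_{m,n}\overline{x_m}\,a_{mn}\,x_n=\frac{1}{2\pi}\int_0^{2\pi}(C-\pi+\theta)\Big|\sum_n x_ne^{in\theta}\Big|^2d\theta
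\end{equation}
is positive definite and invariant under translation of $x$. For an integer $L\geq2$ let
\[
S=\{n\in\mathbb{Z}: L\leq|n|\leq L^2\},\qquad A=(a_{mn})_{m,n\in S},\qquad G=A^{-1}.
\]
The matrix $A$ is positive definite, so $G$ exists and is positive definite too.

Apply \eqref{eq:Hilbert} to the points $\{0\}\cup S$, with coefficient $1$ at the origin and coefficients $w\in\mathbb{C}^S$ on $S$. The spacing $\delta$ is $L$ at the origin and $1$ at every point of $S$. Hence the real number $\sum_{m\neq n}\overline{w_m}\,a_{mn}\,w_n$, summed over $\{0\}\cup S$ with $w_0=1$, is at least $-C/L-C\sum_{n\in S}|w_n|^2$. Writing $b$ for the column vector $(i/n)_{n\in S}$, this says that
\[
w^*Aw+w^*b+b^*w+\frac{C}{L}\geq0.
\]
The choice $w=-Gb$ gives
\begin{equation}
\label{eq:one_point}
\sum_{m,n\in S}\frac{G_{mn}}{mn}=b^*Gb\leq\frac{C}{L}.
\end{equation}

The key point is that the terms with $m\neq n$ cancel. Let $Y$ be the diagonal matrix with entries $1/n$ for $n\in S$. Then $YA-AY$ has zero diagonal, and for $m\neq n$ its $(m,n)$ entry is
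\[
\Big(\frac1m-\frac1n\Big)\frac{i}{m-n}=-\frac{i}{mn}.
\]
Therefore
\begin{equation}
\label{eq:trace}
-i\sum_{\substack{m,n\in S\\ m\neq n}}\frac{G_{nm}}{mn}=\tr\big(G(YA-AY)\big)=\tr(A^{-1}YA)-\tr Y=0,
\end{equation}
and \eqref{eq:one_point} becomes
\begin{equation}
\label{eq:diagonal}
\sum_{n\in S}\frac{G_{nn}}{n^2}\leq\frac{C}{L}.
\end{equation}

We now bound $G_{nn}$ from below. If $y\in\mathbb{C}^S$ and $e_n$ is the $n$th coordinate vector, then $y_n=(Ge_n)^*Ay$. The Cauchy--Schwarz inequality for the inner product $u^*Av$ thus gives $|y_n|^2\leq G_{nn}\,y^*Ay$. Fix an integer $K\geq 0$ and a sequence $x$ supported in $[-K,K]$. When $L+K\leq|n|\leq L^2-K$, the translate $y_m=x_{m-n}$ is supported in $S$, and we obtain $|x_0|^2\leq G_{nn}Q(x)$. So by \eqref{eq:diagonal},
\[
|x_0|^2\cdot L\sum_{L+K\leq|n|\leq L^2-K}\frac{1}{n^2}\leq C\,Q(x).
\]
Letting $L\to\infty$ yields $2|x_0|^2\leq C\,Q(x)$. In view of \eqref{eq:Q}, this means that
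\[
2\,\Big|\frac{1}{2\pi}\int_0^{2\pi}f(\theta)\,d\theta\Big|^2\leq C\cdot\frac{1}{2\pi}\int_0^{2\pi}(C-\pi+\theta)\,|f(\theta)|^2\,d\theta
\]
for every trigonometric polynomial $f$, and hence by density for every $f\in L^2(0,2\pi)$. Take $f(\theta)=1/(C-\pi+\theta)$. Both averages are then equal to
\[
I=\frac{1}{2\pi}\log\frac{C+\pi}{C-\pi}>0.
\]
Thus $2I^2\leq CI$, which is \eqref{eq:goal}.
\end{proof}

\begin{remark}
\label{rem:sources}
The ingredients above have earlier sources. Preissmann and L\'ev\^eque \cite[Lemma 1]{PrLe} proved the cancellation \eqref{eq:trace} with powers of the skew-symmetric Hilbert matrix in place of $G$, using partial fractions in the manner of Montgomery and Vaughan. They applied it to prove a monotonicity theorem for the spectral norm, and they use a commutator with a diagonal matrix for a related identity about eigenvectors \cite[Lemma 7]{PrLe}. The formula \eqref{eq:Q} underlies Toeplitz's proof of Hilbert's inequality (see \cite[Ch. 10]{St}). The final choice of $f$, the reciprocal of the weight, is the one familiar from Kolmogorov's interpolation formula for stationary sequences \cite{Ko}. What is added here is the observation that, together with an isolated point, these facts already rule out the constant $\pi$.
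\end{remark}

\begin{remark}
\label{rem:one_sided}
The inequality \eqref{eq:goal} can be rewritten as $C\geq\pi\coth(\pi C/2)$. If only the positive half of $S$ is kept, the points form a configuration of the type used in \cite{Ro}. The factor $2$ in $2|x_0|^2\leq C\,Q(x)$ is then lost, and the proof gives $C\geq\pi\coth(\pi C)$. This is exactly Rodgers' bound, since his $\alpha_0$ is the positive solution of $\alpha=\pi\coth(\pi\alpha)$. The numerical improvement therefore comes from putting integers on both sides of the isolated point.
\end{remark}

\begin{remark}
\label{rem:finite}
Admissibility was used only to obtain \eqref{eq:one_point}, and it would have been enough to have that inequality for infinitely many $L$. It follows that for $C=3.1419$ and all sufficiently large $L$, the points $\{0\}\cup S$ with the coefficients $(1,-A^{-1}b)$ are a finite counterexample to \eqref{eq:Hilbert}. We do not expect the bound in Theorem \ref{thm:main} to be sharp: the experiments reported in \cite{Ro} point to an optimal constant near $3.143$.
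\end{remark}

\begin{thebibliography}{9}

\bibitem{Ko}
A. N. Kolmogorov, \emph{Stationary sequences in Hilbert space} (Russian), Bull. Moscow State Univ. Math. \textbf{2} (1941), no. 6, 1--40.

\bibitem{MoVa74}
H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Pr}
E. Preissmann, \emph{Sur une in\'egalit\'e de Montgomery--Vaughan}, Enseign. Math. (2) \textbf{30} (1984), 95--113.

\bibitem{PrLe}
E. Preissmann and O. L\'ev\^eque, \emph{On generalized weighted Hilbert matrices}, Pacific J. Math. \textbf{265} (2013), 199--219. Lemma numbers refer to arXiv:1303.1085.

\bibitem{Ro}
B. Rodgers, \emph{On the optimal constant in the Montgomery-Vaughan weighted Hilbert inequality}, arXiv:2608.12315 (2026).

\bibitem{Sch}
I. Schur, \emph{Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen Ver\"anderlichen}, J. Reine Angew. Math. \textbf{140} (1911), 1--28.

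\bibitem{St}
J. M. Steele, \emph{The Cauchy--Schwarz Master Class}, Cambridge University Press, 2004.

\bibitem{Ya}
W. Yangjit, \emph{On the Montgomery--Vaughan weighted generalization of Hilbert's inequality}, arXiv:2203.14950 (2022).

\end{thebibliography}

\end{document}
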